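\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\di}{\mathrm{d}}
\newcommand{\ed}{\mathring{\eth}}
\newcommand{\edp}{\mathring{\eth}'}
\newcommand{\VV}{\hat{\mathcal{V}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Up}{\widetilde{\Upsilon}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Ab}{\underline{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Almost Price's law for Maxwell field]{A short proof of almost Price's law for Maxwell field on Schwarzschild}
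\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Ma says that a Maxwell field on Schwarzschild whose spin $\pm1$ components are supported on $\ell\geq\ell_0$ modes approaches a Coulomb field with total power of decay $-\ell_0-3+$, or $-\ell_0-4+$ if a Newman--Penrose constant vanishes. We give a short, self-contained proof with the same initial energies and the same rates. Each mode is written as a high time derivative of a solution to a scalar equation, and each time derivative gains one power of decay. A maximum principle for an ordinary differential operator, with powers of $r$ as barriers, gives both the time integrals and the decay in the interior region. It also gives the almost sharp rate at finite radius for every $\ell_0$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the late-time decay of a real two-form $\mathbf{F}$ that solves the Maxwell equations
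\begin{equation}\label{eq:Maxwell}
\nabla^{\alpha}\mathbf{F}_{\alpha\beta}=0,\qquad \nabla_{[\gamma}\mathbf{F}_{\alpha\beta]}=0
\end{equation}
outside a Schwarzschild black hole. We give a new proof of Ma's almost Price's law \cite[Theorem 1.18]{Ma}. Our notation stays close to that of \cite{Ma}, and numbered references are to its arXiv version. That paper also contains estimates on rotating black holes. We neither use nor reprove them.

\subsection{Foliation of Schwarzschild spacetime}

In ingoing Eddington--Finkelstein coordinates the metric is
\[
g=-\mu\,\di v^2+2\,\di v\,\di r+r^2(\di\theta^2+\sin^2\theta\,\di\phi^2),\qquad \mu=1-2M/r,\qquad r\geq 2M .
\]
Let $\tau=v-h(r)$ be the hyperboloidal time function of \cite[(1.7)]{ABBM}, which is the one used in \cite{Ma}. All we need from the formula for $h$ is that $h(2M)=0$ and that
\begin{equation}\label{eq:h}
\partial_rh\quad\text{and}\quad r^2\,\partial_rh\,(2-\mu\,\partial_rh)\quad\text{are smooth positive functions of }1/r\in[0,1/(2M)].
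\end{equation}
The level sets $\Sigma_\tau$ are spacelike and join the future event horizon to future null infinity. We fix $\tau_0\geq1$ and work in $\{\tau\geq\tau_0\}$, where $v$ is comparable to $\tau+r$.

\subsection{Maxwell equations in Newman--Penrose formalism}

In the coordinates $(v,r,\theta,\phi)$, set
\[
T=\partial_v,\quad Y=-\partial_r,\quad V=2\partial_v+\mu\partial_r,\quad \VV=\mu^{-1}r^2V,\quad
\mathbf{m}=\tfrac{1}{\sqrt2\,r}(\partial_\theta+i\csc\theta\,\partial_\phi).
\]
The Killing field $T$ is written $\mathcal{L}_\xi$ in \cite{Ma}. The regular Newman--Penrose (N--P) components are
\[
\Up_{+1}=\tfrac12\mathbf{F}(V,\mathbf{m}),\qquad
\Up_0=\tfrac12\mathbf{F}(V,Y)+\mathbf{F}(\overline{\mathbf{m}},\mathbf{m}),\qquad
\Up_{-1}=\mathbf{F}(\overline{\mathbf{m}},Y).
\]
As in \cite{Ma}, they are assumed smooth for $\tau\geq\tau_0$, $2M\leq r<\infty$. Rescale them by
\[
\Psi_{+1}=\sqrt2\,r^3\Up_{+1},\qquad \Psi_0=r^2\Up_0,\qquad \Psi_{-1}=\tfrac{1}{\sqrt2}\,r\Up_{-1}.
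\]
On scalars of spin weight $s$, let $\sqrt2\,\ed=\partial_\theta+i\csc\theta\,\partial_\phi-s\cot\theta$ and $\sqrt2\,\edp=\partial_\theta-i\csc\theta\,\partial_\phi+s\cot\theta$. The N--P form of \eqref{eq:Maxwell} is
\begin{equation}\label{eq:NP}
\begin{aligned}
\ed\Psi_0&=\sqrt2\,r^2Y(r^{-2}\Psi_{+1}),&\qquad r^2V\Psi_0&=2\sqrt2\,\edp\Psi_{+1},\\
\edp\Psi_0&=\sqrt2\,\VV(\mu\Psi_{-1}),& Y\Psi_0&=2\sqrt2\,\ed\Psi_{-1}.
\end{aligned}
\end{equation}
The right column shows that the spherical mean of $\Psi_0$ is a constant. This constant is the total charge $q_{\mathbf E}+iq_{\mathbf B}$. The corresponding static solution is
\[
\Up^{\mathrm{sta}}_0=r^{-2}(q_{\mathbf E}+iq_{\mathbf B}),\qquad \Up^{\mathrm{sta}}_{\pm1}=0 .
\]
The top row of \eqref{eq:NP} gives the Fackerell--Ipser equation \cite{FI}
\begin{equation}\label{eq:FI}
r^2YV\Psi_0=2\edp\ed\Psi_0 ,
\end{equation}
whose right-hand side is the Laplacian of the unit sphere applied to $\Psi_0$.

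\subsection{Energies for spin $\pm1$ components}

\begin{definition}
Let $\DD=\{Y,rV,\ed,\edp\}$. For a spin-weighted scalar $\Phi$ and $\Sigma\subset\Sigma_\tau$, put
\[
\abs{\Phi}_{k,\DD}^2=\sum_{\abs{\mathbf a}\leq k}\abs{\DD^{\mathbf a}\Phi}^2,\qquad
\norm{\Phi}^2_{W^k_\alpha(\Sigma)}=\int_\Sigma r^\alpha\abs{\Phi}^2_{k,\DD}\,\sin\theta\,\di r\,\di\theta\,\di\phi .
\]
The basic energies are\footnote{The squares are not printed in \cite[Definition 1.9]{Ma}, but they are present in the proofs there.}
\begin{align*}
\mathbf{BE}^{k,j,p}_{\tau,+1}&=\norm{T^j\Psi_{+1}}^2_{W^k_{-2}(\Sigma_\tau)}+\norm{rVT^j\Psi_{+1}}^2_{W^{k-1}_{p-2}(\Sigma_\tau)},\\
\mathbf{BE}^{k,j,p}_{\tau,-1}&=\sum_{i=0,1}\Big(\norm{T^j(r^2V)^i\Psi_{-1}}^2_{W^{k-i}_{-2}(\Sigma_\tau)}+\norm{rVT^j(r^2V)^i\Psi_{-1}}^2_{W^{k-i-1}_{p-2}(\Sigma_\tau)}\Big).
\end{align*}
\end{definition}

\begin{definition}\label{def:data}
Fix $\ell_0\geq1$, and define $c_1,\dots,c_{\ell_0}$ by
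\begin{equation}\label{eq:cn}
c_{\ell_0}=1,\qquad \big(\ell_0(\ell_0+1)-n(n-1)\big)c_{n-1}=2M(n+1)n(n-1)\,c_n\qquad(2\leq n\leq\ell_0).
\end{equation}
Put
\[
\widetilde\Phi_{+1}=\sum_{n=1}^{\ell_0}c_n\VV^{n-1}(\mu^{-1}\Psi_{+1}),\qquad
\widetilde\Phi_{-1}=\sum_{n=1}^{\ell_0}c_n\VV^{n+1}(\mu\Psi_{-1}).
\]
The $\ell_0$-th N--P constants are the limits as $r\to\infty$ of the $\ell=\ell_0$ modes of $\VV\widetilde\Phi_{\pm1}$. The initial energies are
\begin{align*}
\II^{k,\alpha}_{+1}&=\sum_{i=0}^{\ell_0-1}\norm{(r^2V)^i\Psi_{+1}}^2_{W^{k-i}_{-2}(\Sigma_{\tau_0})}+\norm{r^2V\widetilde\Phi_{+1}}^2_{W^{k-\ell_0}_\alpha(\Sigma_{\tau_0}\cap\{r\geq3M\})},\\
\II^{k,\alpha}_{-1}&=\sum_{i=0}^{\ell_0+1}\norm{(r^2V)^i\Psi_{-1}}^2_{W^{k+2-i}_{-2}(\Sigma_{\tau_0})}+\norm{r^2V\widetilde\Phi_{-1}}^2_{W^{k-\ell_0}_\alpha(\Sigma_{\tau_0}\cap\{r\geq3M\})}.
\end{align*}
\end{definition}

\begin{remark}
These are the energies of \cite[Definition 1.17]{Ma}, where $\widetilde\Phi_{+1}$ and $\widetilde\Phi_{-1}$ are called $\widetilde\Phi^{(\ell_0-1)}_{+1}$ and $\widetilde\Phi^{(\ell_0+1)}_{-1}$. To compare the definitions, let $\Phi^{(i)}$ stand for $\VV^i(\mu^{-1}\Psi_{+1})$ or $\VV^{i+2}(\mu\Psi_{-1})$. The recursion in \cite[Definition 5.3]{Ma} produces the eigenvectors, with leading coefficient $1$, of the triangular map
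\[
\Phi^{(i)}\mapsto(i+1)(i+2)\Phi^{(i)}+2Mi(i+1)(i+2)\Phi^{(i-1)} .
\]
The eigenvalues are distinct, and \eqref{eq:cn} is the eigenvector equation for the eigenvalue $\ell_0(\ell_0+1)$.
\end{remark}

\subsection{Main theorem}

\begin{thm}[Almost Price's law]\label{thm:main}
Let $\ell_0\geq1$, $j\in\mathbb N$ and $\veps\in(0,1/2)$. Let $\mathbf F$ be a Maxwell field on Schwarzschild whose spin $\pm1$ components are supported on $\ell\geq\ell_0$ modes. Choose one of the two cases
\[
\textup{(I)}\quad \nu=\ell_0+1,\ \ \alpha=-1-\veps;\qquad\qquad
\textup{(II)}\quad \nu=\ell_0+2,\ \ \alpha=1-\veps .
\]
There is $k'=k'(j,\ell_0)$ such that the following holds for every $k\geq k'+2$ and $\tau\geq\tau_0$, with $\II=\min\{\II^{k,\alpha}_{+1},\II^{k,\alpha}_{-1}\}$ and $C=C(M,\tau_0,\ell_0,j,k,\veps)$.
\begin{enumerate}
\item For $\gamma=2\nu-1-\veps$ and all $p\in[0,1]$,
\begin{equation}\label{eq:main:energy}
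\mathbf{BE}^{k-k',j,p}_{\tau,+1}\leq C\,\II\,\tau^{-\gamma+p-2j},\qquad
\mathbf{BE}^{k-k',j,p}_{\tau,-1}\leq C\,\II\,\tau^{-\gamma-2+p-2j}.
\end{equation}
\item For $s\in\{-1,0,+1\}$ and all $r\geq2M$,
\begin{equation}\label{eq:main:pointwise}
\abs{T^j(\Up_s-\Up_s^{\mathrm{sta}})}_{k-k',\DD}\leq C\,\II^{1/2}\,(r/v)^{\ell_0-1}\,v^{-2-s}\,\tau^{-\nu+s+\veps/2-j}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
Cases (I) and (II) contain the two parts of \cite[Theorem 1.18]{Ma}, for non-vanishing and vanishing N--P constant respectively. Estimate \eqref{eq:main:energy} is the basic energy $\gamma$-decay condition of that theorem. Its pointwise estimates are \eqref{eq:main:pointwise} without the bounded factor $(r/v)^{\ell_0-1}$. No separate hypothesis on the N--P constant is needed. In case (I) its value plays no role, and in case (II) it vanishes whenever $\II<\infty$, by Lemma \ref{lem:data}.
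\end{remark}

\begin{remark}
The factor $(r/v)^{\ell_0-1}$ gives the rates $\tau^{-2\ell_0-2+\veps/2}$ and $\tau^{-2\ell_0-3+\veps/2}$ at finite radius. For $\ell_0\geq2$ these were left open in \cite{Ma} and obtained later by Ma and Zhang \cite{MZ}. Here they need no additional argument.
\end{remark}

The proof treats a single mode $\psi$ of $\Psi_0$, with constants uniform in $\ell$, and has three steps.
\begin{enumerate}
\item If a solution $\varphi$ of \eqref{eq:FI} is initially $O(r^{\veps/2})$, then $T^j\varphi=O(\tau^{-j}r^{\veps/2})$. This needs only the $r^p$ estimate in the classical range $0<p<2$ (Sections \ref{sec:basic} and \ref{sec:T}).
\item The hypothesis on the data allows us to write $\psi=T^\nu\varphi$ with such a $\varphi$. Each integration in time inverts the stationary operator and costs one order of regularity in $1/r$ at infinity. The N--P constant is the only obstruction to the extra integration in case (II) (Sections \ref{sec:static} and \ref{sec:NP}).
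\item For $r\geq\tau$ the decay of $\psi$ follows by integrating in $r$. For $r\leq\tau$ the stationary operator trades powers of $r$ for powers of $\tau$ (Section \ref{sec:mode}).
\end{enumerate}
Every estimate for the stationary operator on $[2M,\infty)$ comes from the maximum principle and the single identity \eqref{eq:barrier}. This replaces the Teukolsky systems for the two spins, their hierarchies extended to $p<5$, the interior elliptic energy estimates and the Teukolsky--Starobinsky identity used in \cite{Ma}. No decay or energy estimate is quoted from the literature.

\subsection{Related results}

The rates go back to Price \cite{Price}, and the conserved quantities at null infinity to Newman and Penrose \cite{NP}. Blue \cite{Blue} proved decay of the Maxwell field on Schwarzschild through \eqref{eq:FI}, and Pasqualotto \cite{Pas} used a tensorial form of that equation. Local $\tau^{-4}$ decay is due to Donninger--Schlag--Soffer \cite{DSS} and Metcalfe--Tataru--Tohaneanu \cite{MTT}. The proof in \cite{Ma} extends the method of Angelopoulos--Aretakis--Gajic \cite{AAG1} for scalar waves. Ma and Zhang built on it to find the leading asymptotics on Schwarzschild \cite{MZ} and on Kerr \cite{MZKerr}, and Millet \cite{Millet} treated Kerr by spectral methods. For scalar waves see also \cite{AAG2,AAG3,Hintz,LO}. These later works identify the tail itself, which we do not attempt.

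Most of our ingredients have a history. The estimates of Section \ref{sec:basic} combine a Morawetz multiplier of the kind used in \cite{BS,Blue,Pas} with the red-shift and $r^p$ multipliers of Dafermos--Rodnianski \cite{DRred,DRrp}. The extra decay of time derivatives is due to Schlue \cite{Schlue}, Moschidis \cite{Mos} and, to all orders, \cite{AAG1}. The weight in Section \ref{sec:T} is modelled on Tao's frequency envelopes \cite{Tao}. Time integrals, and their link with N--P constants, come from \cite{AAG2}, and repeated elliptic estimates in the interior appear in \cite{AAG3,MZ}.

The closest works in method are those of Gajic \cite{Gajic} and Gajic--Kehrberger \cite{GK}. They obtain decay of scalar waves from iterated time integrals instead of long hierarchies, and we adopt that strategy. What we add is the treatment of the stationary problem in supremum norms by explicit barriers. One computation then covers all derivatives, both ends of the radial interval, all modes and the endpoint weight.

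\section{General conventions and basic estimates}\label{sec:basic}

\subsection{Conventions}

After a rescaling and a translation of $\tau$, we may assume $2M=1$ and $\tau_0=1$. We fix
\[
\delta=\veps/2\in(0,1/4),\qquad \lambda^2=\ell(\ell+1),\qquad \ell\geq\ell_0\geq1 .
\]
Constants in $\lesssim$ and $\sim$ may depend on $h$, $\delta$, $\ell_0$ and the number of derivatives, but not on $\ell$, the time or the solution. The integer $k'$ may grow from line to line and depends only on $j$ and $\ell_0$. The radial equations below have real coefficients, so we treat their solutions as real.

\subsection{Further definitions}

We use the coordinates $(\tau,x)$ with $x=1/r\in(0,1]$. Then $T=\partial_\tau$, the horizon is $x=1$, and null infinity is $x=0$. A prime on a function of $x$ denotes $\di/\di x$. Put
\[
U=x^2(1-x),\qquad b=\mu\,\partial_rh-1,\qquad a=(1-b^2)/U .
\]
By \eqref{eq:h}, the functions $a$, $(1-b)/x^2$ and $(1+b)/(1-x)$ are smooth and positive on $[0,1]$. The two null derivatives
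\[
D_+=-\VV=\partial_x-\frac{1-b}{U}\,T,\qquad D_-=r^2Y=\partial_x+\frac{1+b}{U}\,T
\]
satisfy $U(D_--D_+)=2T$. The coefficients of $D_+$ are smooth up to $x=0$, and those of $D_-$ up to $x=1$. Those of $r^2V=-(1-x)D_+$ and $Y=x^2\partial_x+(\partial_rh)T$ are smooth on $[0,1]$.

For an $\ell$ mode, \eqref{eq:FI} reads $P\varphi=0$, where
\begin{equation}\label{eq:P}
P=D_-UD_+-\lambda^2=\pm2TD_\pm+D_\pm UD_\pm-\lambda^2=Q+BT
\end{equation}
and
\[
Q=\partial_xU\partial_x-\lambda^2,\qquad B=2b\,\partial_x+b'-aT .
\]
A \emph{solution} is a smooth function on $\{\tau\geq\tau_0,\ 0<x\leq1\}$ with $P\varphi=0$. Since $U$ is a cubic polynomial, the Leibniz rule shows that for either sign the derivatives $\varphi_n=D_\pm^n\varphi$ of a solution obey
\begin{equation}\label{eq:commuted}
\pm2T\varphi_{n+1}+U\varphi_{n+2}+(n+1)U'\varphi_{n+1}+\big(n(n+1)(1-3x)-\lambda^2\big)\varphi_n=(n+1)n(n-1)\varphi_{n-1}.
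\end{equation}

\begin{definition}
For $k\in\mathbb N$ and $N\in\mathbb Z$, with $t_+=\max\{t,0\}$, let
\[
\abs{\varphi}_k=\sum_{l+j+n\leq k}\abs{\lambda^lT^jx^n\partial_x^n\varphi},\qquad
\norm{\varphi}_{k,N}(\tau)=\sum_{l+j+n\leq k}\ \sup_{0<x\leq1}x^{\delta+(n-N)_+}\abs{\lambda^lT^j\partial_x^n\varphi(\tau,x)} .
\]
\end{definition}

For $N\leq0$ we have $\norm{\varphi}_{k,N}\sim\sup x^{\delta-N}\abs{\varphi}_k$. For $N\geq0$ the norm requires the first $N$ derivatives in $x$ to be $O(x^{-\delta})$. Multiplication by a function in $C^\infty([0,1])$ is bounded in these norms. Hence
\begin{equation}\label{eq:B}
\norm{B\varphi}_{k,N}\lesssim\norm{\varphi}_{k+1,N+1}.
\end{equation}
On $(0,2/3]$, which is the region $r\geq3M$, the difference $D_+-\partial_x$ is a smooth multiple of $T$. So $\partial_x$ may be replaced there by $D_+$ in the definition of $\abs{\varphi}_k$, and likewise by $D_-$ near $x=1$. For the same reason, if $N\geq0$,
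\begin{equation}\label{eq:convert}
\norm{\varphi}_{k,N}\lesssim\sup_{x\geq2/3}\abs{\varphi}_k+\sum_{n=0}^N\ \sup_{x\leq2/3}x^\delta\abs{D_+^n\varphi}_k\lesssim\norm{\varphi}_{k+N,N}.
\end{equation}

\subsection{Decomposition into modes}\label{sec:modes}

Let $Y^s_{m\ell}$ be the orthonormal spin-weighted spherical harmonics. They satisfy $\abs{Y^s_{m\ell}}^2\leq(2\ell+1)/4\pi$. The operators $\sqrt2\,\ed$ and $\sqrt2\,\edp$ map $Y^s_{m\ell}$ to a multiple of $Y^{s\pm1}_{m\ell}$. The factor has modulus at most $\lambda$, and exactly $\lambda$ between the spin weights $0$ and $\pm1$. Moreover $(Y,rV)$ is obtained from $(T,x\partial_x)$ by a matrix that is smooth on $[0,1]$ and has determinant $-2$. Consequently, if $\abs s\leq1$ and $\Phi=\sum_{\ell\geq1}\sum_m\varphi_{m\ell}Y^s_{m\ell}$, then
\begin{equation}\label{eq:sum}
\int_{\mathbb S^2}\abs{\Phi}^2_{k,\DD}\sim\sum_{m,\ell}\abs{\varphi_{m\ell}}_k^2,\qquad
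\sup_{\mathbb S^2}\abs{\Phi}^2_{k,\DD}\lesssim\sum_{m,\ell}\abs{\varphi_{m\ell}}_{k+2}^2 .
\end{equation}
The second bound uses Cauchy--Schwarz and $\sum_{m,\ell}\lambda^{-3}<\infty$. Note also that $r^\alpha\abs{\di r}=x^{-\alpha-2}\abs{\di x}$.

If $\Psi_{\pm1}$ are supported on $\ell\geq\ell_0$, then \eqref{eq:NP} gives
\[
\Psi_0=q_{\mathbf E}+iq_{\mathbf B}+\sum_{\ell\geq\ell_0}\sum_m\psi_{m\ell}Y^0_{m\ell}.
\]
Each $\psi=\psi_{m\ell}$ is a solution. Put $\widetilde\psi=\sum_{n=1}^{\ell_0}c_n(-D_+)^n\psi$. By \eqref{eq:NP}, the $(m,\ell)$ coefficients of the other scalars are, up to factors whose modulus is an absolute constant,
\begin{equation}\label{eq:dictionary}
\Psi_{+1}:\ \lambda^{-1}r^2V\psi,\qquad \Psi_{-1}:\ \lambda^{-1}Y\psi,\qquad
\widetilde\Phi_{+1}:\ \lambda^{-1}\widetilde\psi,\qquad \widetilde\Phi_{-1}:\ \lambda\widetilde\psi .
\end{equation}
Conversely, $\psi$ is recovered from either spin by writing $P\psi=0$ as
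\begin{equation}\label{eq:recover}
-\lambda^2\psi=(Y+2x)\,r^2V\psi=(r^2V+1)\,Y\psi .
\end{equation}

\subsection{Simple estimates}

Below, $\iint$ is the integral over $[\tau_1,\tau_2]\times(0,1]$ with respect to $\di\tau\,\di x$, where $\tau_0\leq\tau_1<\tau_2$. Integrating $(xw^2)'$ gives the Hardy inequality
\begin{equation}\label{eq:Hardy}
\int_0^1w^2\,\di x\lesssim\int_0^1x^2(w^2+w'^2)\,\di x,\qquad w\in C^1((0,1]).
\end{equation}

\begin{lemma}\label{lem:trade}
Every solution satisfies $\abs{T\partial_x\varphi}_k\lesssim\abs{\varphi}_{k+2}$ and $\abs{T^2\partial_x^2\varphi}_k\lesssim\abs{\varphi}_{k+4}$.
\end{lemma}

\begin{proof}
This is trivial for $x\geq2/3$. For $x\leq2/3$, equation \eqref{eq:commuted} with the upper sign and $n=0,1$ gives $\abs{T\varphi_1}_k\lesssim\abs{\varphi}_{k+2}$ and $\abs{T\varphi_2}_k\lesssim\abs{\varphi_1}_{k+2}$. Apply the second bound to $T\varphi$, and express $\partial_x$ through $D_+$ and $T$.
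\end{proof}

\begin{lemma}\label{lem:div}
Let $A,\Ab\geq0$ be smooth, with $\Ab=0$ at $x=1$. Suppose that $D_-A-D_+\Ab+G\leq H$ with $G,H\geq0$, and put
\[
e=U^{-1}\big((1+b)A+(1-b)\Ab\big)\sim x^{-2}A+(1-x)^{-1}\Ab .
\]
Then
\[
\int_0^1e(\tau_2)\,\di x+\iint G\leq\int_0^1e(\tau_1)\,\di x+\iint H .
\]
\end{lemma}

\begin{proof}
We have $D_-A-D_+\Ab=Te+\partial_x(A-\Ab)$. Integrate over the compact region $\{\tau_1\leq\tau\leq\tau_2,\ v\leq v_*\}$. The horizon contributes $\int A\,\di\tau\geq0$. On $\{v=v_*\}$ we have $\di x/\di\tau=U/(1+b)$, so this boundary contributes $\int2(1+b)^{-1}\Ab\,\di\tau\geq0$. Drop both terms and let $v_*\to\infty$.
\end{proof}

Put $L=V=-UD_+$ and $\Lb=\mu Y=UD_-$. These vector fields commute and $L+\Lb=2T$. A dot denotes the tortoise derivative $\frac12(L-\Lb)$, which acts as $-U\partial_x$ on functions of $x$. The equation $P\varphi=0$ becomes
\begin{equation}\label{eq:null}
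L\Lb\varphi=-\lambda^2U\varphi,\qquad\text{or}\qquad \ddot\varphi=T^2\varphi+\lambda^2U\varphi .
\end{equation}

\begin{lemma}[Energy and Morawetz estimate]\label{lem:Morawetz}
For a solution, the energy
\[
\mathcal E[\varphi]=\int_0^1\big((T\varphi)^2+U(\partial_x\varphi)^2+\lambda^2\varphi^2\big)\,\di x
\]
satisfies
\[
\mathcal E[\varphi](\tau_2)+\iint(\dot\varphi^2+x\varphi^2)\lesssim\mathcal E[\varphi](\tau_1).
\]
\end{lemma}

\begin{proof}
For a function $f(x)$, put $Z=\lambda^2fU+\frac12\ddot f$ and
\begin{align*}
A&=(4+f)(L\varphi)^2+\dot f\varphi L\varphi+(4\lambda^2U-Z)\varphi^2,\\
\Ab&=(4-f)(\Lb\varphi)^2+\dot f\varphi\Lb\varphi+(4\lambda^2U+Z)\varphi^2 .
\end{align*}
Differentiating and using \eqref{eq:null}, we find
\[
\Lb A+L\Ab+4\dot f\dot\varphi^2-(2\lambda^2f\dot U+\dddot f\,)\varphi^2=0 .
\]
Take $f=2-3x$, so that $U'=xf$, $\dot f=3U$ and $Z=fU(\lambda^2-\frac32x)$. Division by $U$ gives
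\[
D_-A-D_+\Ab+12\dot\varphi^2+\big(2\lambda^2xf^2-3(UU')'\big)\varphi^2=0 .
\]
Since $\lambda^2\geq2$, the coefficient of $\varphi^2$ is at least
\[
x(16-66x+96x^2-45x^3)=x\big(1+3(1-x)(5-17x+15x^2)\big)\geq x,
\]
because $17^2<4\cdot5\cdot15$. Next, $\abs f\leq2$, $\abs Z\leq2\lambda^2U$ and $\frac94U^2\leq\lambda^2U$. Hence
\[
A\sim(L\varphi)^2+\lambda^2U\varphi^2,\qquad \Ab\sim(\Lb\varphi)^2+\lambda^2U\varphi^2 ,
\]
and $\Ab$ vanishes at $x=1$. It follows that $e\sim a(T\varphi)^2+U(\partial_x\varphi)^2+\lambda^2\varphi^2$, and Lemma \ref{lem:div} applies.
\end{proof}

\subsection{A general $r^p$ estimate}

A smooth positive function $\omega$ on $(0,1]$ is \emph{admissible} if $\delta\leq x\omega'/\omega\leq2-\delta$. The usual $r^p$ weight corresponds to $\omega=x^{2-p}$. Put
\[
E^k_\omega[\varphi](\tau)=\int_0^1\omega\big(\abs{\varphi}_k^2+\abs{\partial_x\varphi}_k^2\big)\,\di x .
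\]

\begin{prop}\label{prop:rp}
For every solution and every admissible $\omega$, with a constant independent of $\omega$,
\[
E^k_\omega[\varphi](\tau_2)+\iint x^{-1}\omega\,\abs{\varphi}^2_{k+1}\lesssim E^{k+3}_\omega[\varphi](\tau_1).
\]
\end{prop}

\begin{proof}
Normalize $\omega(1)=1$, so that $x^2\leq\omega\leq1$. With $x_0=\delta/6$, split $(0,1]$ into
\[
J_+=(0,x_0],\qquad K=[x_0,1-x_0],\qquad J_-=[1-x_0,1].
\]

On $K$ the vector fields $T$ and $L-\Lb$ form a frame, and \eqref{eq:null} removes tortoise derivatives two at a time. Thus $\abs{\varphi}_{k+2}$ is bounded there by the quantities $\lambda^lT^j\varphi$ and $\lambda^lT^j\dot\varphi$ with $l+j\leq k+2$. Lemma \ref{lem:Morawetz}, applied to $\lambda^lT^j\varphi$, and \eqref{eq:Hardy} give
\begin{equation}\label{eq:middle}
\int_K\abs{\varphi}_{k+2}^2(\tau_2)\,\di x+\iint\mathbf 1_K\abs{\varphi}^2_{k+2}\lesssim\int_0^1\abs{\varphi}^2_{k+3}(\tau_1)\,\di x\lesssim E^{k+3}_\omega[\varphi](\tau_1).
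\end{equation}

We treat the two ends together. Let $\chi_\pm\geq0$ be fixed cutoffs, equal to $1$ on $J_\pm$ and to $0$ on $J_\mp$. Take $\zeta=\chi_+x^{2n}\omega$ for the upper sign and $\zeta=-\chi_-x^{-1}$ for the lower sign. Multiply \eqref{eq:commuted} by $2\zeta\varphi_{n+1}$ and use $\pm2T+UD_\pm=UD_\mp$. The result is
\begin{equation}\label{eq:ends}
D_\mp(\zeta U\varphi_{n+1}^2)-D_\pm(\zeta\lambda^2\varphi_n^2)+\big((2n+1)\zeta U'-\zeta'U\big)\varphi_{n+1}^2+\zeta'\lambda^2\varphi_n^2=2\zeta\varphi_{n+1}F_n,
\end{equation}
where $F_n=n(n+1)\big((n-1)\varphi_{n-1}-(1-3x)\varphi_n\big)$.

For both signs, the first two terms have the form $D_-A-D_+\Ab$ required by Lemma \ref{lem:div}, and $e\sim x^{2n}\omega(\varphi_{n+1}^2+\lambda^2\varphi_n^2)$ on $J_\pm$. The next two terms are positive on $J_\pm$. Indeed, on $J_+$ we have $\zeta'\geq\delta x^{2n-1}\omega$ and
\[
(2n+1)\zeta U'-\zeta'U\geq x^{2n+1}\omega\big[(2n+1)(2-3x)-(2n+2-\delta)\big]\geq\tfrac\delta2\,x^{2n+1}\omega .
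\]
On $J_-$ we have $\zeta'=x^{-2}$ and
\[
(2n+1)\zeta U'-\zeta'U=(2n+1)(3x-2)-(1-x)\geq\tfrac12 .
\]
Put $G_n=\mathbf 1_{J_\pm}x^{2n-1}\omega\,(x^2\varphi_{n+1}^2+\lambda^2\varphi_n^2)$ for $n\geq0$, and $G_{-1}=0$. Then $x^{2n-1}\omega F_n^2\lesssim G_{n-1}$ on $J_\pm$. By Cauchy--Schwarz, \eqref{eq:ends} yields constants $c,C>0$ with
\[
D_-A-D_+\Ab+c\,G_n\leq C\,G_{n-1}+C\,\mathbf 1_K\abs{\varphi}^2_{n+1}.
\]
Apply this to $\lambda^lT^j\varphi$ for $l+j+n\leq k+1$. Lemma \ref{lem:div}, \eqref{eq:middle} and induction on $n$ give
\[
\int_{J_\pm}\omega\big(\abs{D_\pm\varphi}^2_{k+1}+\abs{\varphi}_{k+1}^2\big)(\tau_2)\,\di x+\iint\mathbf 1_{J_\pm}x^{-1}\omega\,\abs{\varphi}^2_{k+1}\lesssim E^{k+3}_\omega[\varphi](\tau_1).
\]
Finally, $\abs{\partial_x\varphi}_k\lesssim\abs{D_\pm\varphi}_k+\abs{\varphi}_{k+1}$ on $J_\pm$. Adding \eqref{eq:middle} completes the proof.
\end{proof}

\section{The $r^p$ estimate implies decay of time derivatives}\label{sec:T}

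\begin{prop}\label{prop:T}
Every solution satisfies
\[
\norm{T^j\varphi}_{k,0}(\tau)\lesssim\tau^{-j}\norm{\varphi}_{k+13j+4,0}(\tau_0).
\]
\end{prop}

\begin{proof}
Fix $x_*\in(0,1]$ and take
\[
\omega(x)=\frac{x^{1+2\delta}}{(x/x_*)^\delta+(x_*/x)^\delta}.
\]
Then $1+\delta\leq x\omega'/\omega\leq1+3\delta\leq2-\delta$, so both $\omega$ and $\omega/x$ are admissible. We use Proposition \ref{prop:rp} first to bound an energy at $\tau_2$ by its average over $[\tau_1,\tau_2]$, and then to bound that average. With $\abs{\partial_x\varphi}_k\lesssim x^{-1}\abs{\varphi}_{k+1}$ in the first line below and Lemma \ref{lem:trade} in the second, we obtain
\begin{align*}
(\tau_2-\tau_1)E^k_\omega[\varphi](\tau_2)&\lesssim\int_{\tau_1}^{\tau_2}E^{k+3}_\omega[\varphi]\,\di\tau\lesssim\iint x^{-2}\omega\abs{\varphi}^2_{k+4}\lesssim E^{k+6}_{\omega/x}[\varphi](\tau_1),\\
(\tau_2-\tau_1)E^k_{\omega/x}[T\varphi](\tau_2)&\lesssim\int_{\tau_1}^{\tau_2}E^{k+3}_{\omega/x}[T\varphi]\,\di\tau\lesssim\iint x^{-1}\omega\abs{\varphi}^2_{k+5}\lesssim E^{k+7}_{\omega}[\varphi](\tau_1).
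\end{align*}
Use the second line on the first half of an interval, and the first line for $T\varphi$ on the second half. This gives
\[
E^k_\omega[T\varphi](\tau_2)\lesssim(\tau_2-\tau_1)^{-2}E^{k+13}_\omega[\varphi](\tau_1).
\]
Now divide $[\tau_0,\tau]$ into $j$ equal parts and iterate. If $j=0$ or $\tau\leq2\tau_0$, use Proposition \ref{prop:rp} directly instead. In all cases
\begin{equation}\label{eq:Edecay}
E^k_\omega[T^j\varphi](\tau)\lesssim\tau^{-2j}E^{k+13j+3}_\omega[\varphi](\tau_0)\lesssim\tau^{-2j}\norm{\varphi}^2_{k+13j+4,0}(\tau_0).
\end{equation}
The last step holds because $\int_0^1x^{-2-2\delta}\omega\,\di x$ is bounded independently of $x_*$.

For $x\geq x_*$ we have $\omega(x)\geq\omega(x_*)(x/x_*)^{1+\delta}$. Hence $\omega(1)^{-1}+\int_{x_*}^1\omega^{-1}\di x\lesssim x_*/\omega(x_*)=2x_*^{-2\delta}$. Integrating from $x=1$ and using Cauchy--Schwarz, we get
\[
w(x_*)^2\lesssim x_*^{-2\delta}\int_0^1\omega\,(w^2+w'^2)\,\di x
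\]
for every $w\in C^1((0,1])$. Applied to each term of $\abs{T^j\varphi}_k$, this gives $x_*^{2\delta}\abs{T^j\varphi}^2_k(\tau,x_*)\lesssim E^k_\omega[T^j\varphi](\tau)$. Since $x_*$ was arbitrary, \eqref{eq:Edecay} proves the claim.
\end{proof}

\section{The stationary operator and time integrals}\label{sec:static}

\subsection{A maximum principle}

For $g\in C^\infty((0,1])$, write $g_n=\partial_x^ng$. The computation that gave \eqref{eq:commuted} also gives
\begin{equation}\label{eq:Qn}
Q_ng_n=\partial_x^nQg+(n+1)n(n-1)\,g_{n-1},
\end{equation}
where
\[
Q_n=U\partial_x^2+(n+1)U'\partial_x+n(n+1)(1-3x)-\lambda^2 .
\]
On powers of $x$ we have $Q_nx^{\sigma-n}=-q_n(\sigma)\,x^{\sigma-n}$, with
\begin{equation}\label{eq:barrier}
q_n(\sigma)=(\sigma+\ell+1)\big[(\ell-\sigma)(1-x)+(n+1)x\big]+(n^2-n\ell+\ell^2-1)\,x .
\end{equation}
To check this, note that $-x^{n-\sigma}Q_nx^{\sigma-n}$ is affine in $x$. It equals $\lambda^2-\sigma(\sigma+1)$ at $x=0$ and $\lambda^2+(n+1)(n+\sigma)$ at $x=1$.

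Since $n^2-n\ell+\ell^2\geq1$, we have $q_n(\sigma)>0$ for all $n\geq0$ whenever $-\ell-1<\sigma<\ell$. Moreover,
\begin{equation}\label{eq:qlower}
q_n(\sigma)\geq\delta(1-\delta)\qquad\text{if }-\ell-\delta\leq\sigma\leq\ell-\delta .
\end{equation}

\begin{lemma}\label{lem:max}
Let $0<\eta<1$ and $y,w\in C^2([\eta,1])$, with $w>0$ and $Q_nw<0$. If $\abs{Q_ny}\leq-Q_nw$ and $\abs{y(\eta)}\leq w(\eta)$, then $\abs y\leq w$ on $[\eta,1]$.
\end{lemma}

\begin{proof}
Otherwise, after changing the sign of $y$ if necessary, $y/w$ has a maximum $c>1$ at some $x_*\in(\eta,1]$. The function $z=cw-y\geq0$ vanishes at $x_*$, and $Q_nz\leq(c-1)Q_nw<0$. If $x_*<1$, then $z'(x_*)=0$ and $z''(x_*)\geq0$. If $x_*=1$, then $U(1)=0$, $U'(1)=-1$ and $z'(1)\leq0$. Either way $Q_nz(x_*)\geq0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:inverse}
Let $-\ell\leq N\leq\ell$, and let $f\in C^\infty((0,1])$ satisfy $\norm{f}_{k,N}<\infty$. There is $g\in C^\infty((0,1])$ with $Qg=f$ and $g=O(x^{-\ell-1/2})$ as $x\to0$. Every such $g$ satisfies
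\[
\norm{g}_{k,N}\lesssim\norm{f}_{k,N},
\]
with a constant independent of $\ell$.
\end{prop}

\begin{proof}
A smooth function solves $Qg=f$ if and only if
\begin{equation}\label{eq:Volterra}
g'(x)=-\frac1{U(x)}\int_x^1(f+\lambda^2g)\,\di y=-\frac1{x^2}\int_0^1(f+\lambda^2g)\big(x+t(1-x)\big)\,\di t .
\end{equation}
For each value of $g(1)$, Picard iteration solves this Volterra equation on $(0,1]$. The last expression shows inductively that the solution is smooth up to $x=1$. The homogeneous solution with value $1$ at $x=1$ is at least $1$ everywhere. So for each $\eta\in(0,1)$ there is a solution $g^\eta$ with $g^\eta(\eta)=0$. Since $f=O(x^{-\ell-\delta})$, Lemma \ref{lem:max} with $n=0$ gives $\abs{g^\eta}\leq Cx^{-\ell-1/2}$ on $[\eta,1]$, with $C$ independent of $\eta$. In particular $g^\eta(1)$ converges along a sequence $\eta\to0$, and the limiting solution has the required growth.

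Now let $g$ be any solution that is $O(x^{-\ell-1/2})$. Equation \eqref{eq:Volterra} gives $g_1=O(x^{-\ell-3/2})$. Then \eqref{eq:Qn} gives $g_n=O(x^{-\ell-1/2-n})$ for $n\leq k$, with constants that we do not need to track. Fix $n\leq k$ and put $\sigma=\min\{n,N\}-\delta$, so that $x^{\sigma-n}=x^{-\delta-(n-N)_+}$. Suppose $\abs{Q_ng_n}\leq\Lambda x^{\sigma-n}$. In view of \eqref{eq:qlower}, for every $\kappa>0$ Lemma \ref{lem:max} applies to $g_n$ and
\[
w=\frac{\Lambda}{\delta(1-\delta)}\,x^{\sigma-n}+\kappa\,x^{-\ell-3/4-n}
\]
on $[\eta,1]$, once $\eta$ is small enough. Let $\eta\to0$ and then $\kappa\to0$. With \eqref{eq:Qn}, this proves
\[
\sup x^{\delta+(n-N)_+}\abs{g_n}\lesssim\sup x^{\delta+(n-N)_+}\abs{\partial_x^nf}+\sup x^{\delta+(n-1-N)_+}\abs{g_{n-1}},
\]
where the last term is absent for $n\leq1$. Use induction on $n$, and multiply by $\lambda^l$ for $l\leq k-n$.
\end{proof}

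The weight $N=-\ell_0-1$ lies just outside this range when $\ell=\ell_0$. The difference of two powers serves as a barrier for it.

\begin{prop}\label{prop:endpoint}
Let $\tau\geq1$ and $g\in C^\infty((0,1])$. If $\norm{g}_{k,0}\leq\Lambda\tau^{\ell_0+1}$ and $\norm{Qg}_{k,-\ell_0-1}\leq\Lambda$, then
\[
\abs{g}_k\lesssim\Lambda\,\tau^\delta x^{-\ell_0-1}\qquad\text{for }1/\tau\leq x\leq1 .
\]
\end{prop}

\begin{proof}
Put $w_n=x^{-\ell_0-1-n}(2\tau^\delta-x^{-\delta})$. On $[1/\tau,1]$ the last factor lies between $\tau^\delta$ and $2\tau^\delta$. The first hypothesis gives $\abs{g_n}\leq\Lambda w_n$ at $x=1/\tau$. Increasing $\lambda$ only increases $-Q_nw_n$. So \eqref{eq:barrier} with $\ell=\ell_0$, used for $\sigma=-\ell_0-1$ and $\sigma=-\ell_0-1-\delta$, gives
\[
-Q_nw_n\geq\delta\,x^{-\ell_0-1-n-\delta}+(n^2-n\ell_0+\ell_0^2-1)\,w_{n-1}.
\]
The first term dominates $\Lambda^{-1}\partial_x^nQg$, up to a constant. The coefficient of $w_{n-1}$ is non-negative. It is at least $\frac34n^2-1\geq2$ for $n\geq2$, the only case in which $g_{n-1}$ occurs in \eqref{eq:Qn}. Lemma \ref{lem:max} and induction on $n$ therefore give $\abs{g_n}\lesssim\Lambda w_n$. The same argument applies to $\lambda^lg$ for $l\leq k-n$.
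\end{proof}

Since $T$ commutes with $Q$, the estimates in both propositions also hold at a fixed time for functions of $(\tau,x)$. One applies them to each time derivative.

\subsection{Time integrals}

\begin{prop}\label{prop:integral}
Let $0\leq N\leq\ell$, and let $\psi$ be a solution with $\norm{\psi}_{k+1,N+1}(\tau_0)<\infty$. There is a solution $\varphi$ with
\[
T\varphi=\psi,\qquad\norm{\varphi}_{k,N}(\tau_0)\lesssim\norm{\psi}_{k+1,N+1}(\tau_0).
\]
\end{prop}

\begin{proof}
Solve $Qg=-(B\psi)(\tau_0,\cdot)$ by Proposition \ref{prop:inverse}, and put $\varphi=g+\int_{\tau_0}^\tau\psi$. Then $T\varphi=\psi$, so $T(P\varphi)=P\psi=0$. By \eqref{eq:P}, $P\varphi=Qg+B\psi=0$ at $\tau=\tau_0$. Thus $\varphi$ is a solution. The bound follows from \eqref{eq:B} and $T\varphi=\psi$.
\end{proof}

\section{Almost Price's law for Maxwell field on Schwarzschild}

We may assume $\II<\infty$. Take the sign for which $\II=\II^{k,\alpha}_{\pm1}$. By \eqref{eq:sum}, this energy is comparable to $\sum_{m,\ell}I_{m\ell}^2$, where $I_{m\ell}^2$ is the contribution of the $(m,\ell)$ mode. Until Section \ref{sec:closing} we fix $(m,\ell)$ with $\ell\geq\ell_0$ and write $\psi=\psi_{m\ell}$, $I=I_{m\ell}$.

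\subsection{Initial data and Newman--Penrose constants}\label{sec:NP}

In this subsection all estimates are at $\tau=\tau_0$. We write $\psi_n=D_+^n\psi$ and $\varphi_n=D_+^n\varphi$. The notation $w=\mathcal O(x^\sigma)$ means $\abs{w}_{k-k'}\lesssim Ix^\sigma$ for $x\leq2/3$.

\begin{lemma}\label{lem:data}
We have $\norm{\psi}_{k-k',\nu}\lesssim I$. In case \textup{(II)}, moreover, $D_+\widetilde\psi=\mathcal O(x^{1-\delta})$.
\end{lemma}

\begin{proof}
For either sign, Definition \ref{def:data}, \eqref{eq:dictionary} and \eqref{eq:recover} give
\[
\sum_{n=0}^{\ell_0}\int_0^1\abs{(r^2V)^n\psi}^2_{k-k'}\,\di x+\int_0^{2/3}x^{-\alpha-2}\abs{D_+\widetilde\psi}^2_{k-k'}\,\di x\lesssim I^2 .
\]
Apply the Sobolev inequality $w(x)^2\lesssim\int_{x/2}^x(w^2+y^2w'^2)\,\di y/y$, and recall that $r^2V=-(1-x)D_+$. We obtain $\abs{\psi}_{k-k'}\lesssim I$ for $x\geq2/3$, and
\[
\psi_n=\mathcal O(x^{-1/2})\quad(n\leq\ell_0),\qquad D_+\widetilde\psi=\mathcal O(x^{(\alpha+1)/2}).
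\]
The exponent $(\alpha+1)/2$ is $-\delta$ in case (I) and $1-\delta$ in case (II).

Now $D_+\widetilde\psi$ is $\pm\psi_{\ell_0+1}$ plus a combination of the $\psi_n$, $n\leq\ell_0$, with constant coefficients. Hence $\psi_{\ell_0+1}=\mathcal O(x^{-1/2})$. Integration in $x$ gives $\psi_n=\mathcal O(1)$ for $n\leq\ell_0$, and this improves the previous bound to $\psi_{\ell_0+1}=\mathcal O(x^{-\delta})$. In case (II) we also have $D_+^2\widetilde\psi=\mathcal O(x^{-\delta})$, so $\psi_{\ell_0+2}=\mathcal O(x^{-\delta})$. The claim follows from \eqref{eq:convert}.
\end{proof}

\begin{prop}\label{prop:represent}
There is a solution $\varphi$ with $\psi=T^\nu\varphi$ and $\norm{\varphi}_{k-k',0}(\tau_0)\lesssim I$.
\end{prop}

\begin{proof}
Start from Lemma \ref{lem:data} and apply Proposition \ref{prop:integral} with $N=\nu-1,\dots,0$ in turn. The condition $N\leq\ell$ fails only at the first step of case (II) when $\ell=\ell_0$.

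In that situation, let $\varphi$ be the time integral of $\psi$ given by Proposition \ref{prop:integral} with $N=\ell$. It suffices to show that $\norm{\varphi}_{k-k',\ell+1}\lesssim I$. By \eqref{eq:convert}, this reduces to $\varphi_{\ell+1}=\mathcal O(x^{-\delta})$. We already know that
\[
\varphi_0,\dots,\varphi_\ell,\qquad x\varphi_{\ell+1},\qquad x^2\varphi_{\ell+2},\qquad T\varphi_{\ell+1}=\psi_{\ell+1}
\]
are all $\mathcal O(x^{-\delta})$. Multiply \eqref{eq:commuted}, with the upper sign, by $(-1)^nc_n$ and sum over $1\leq n\leq\ell$. The time derivatives add up to $2D_+\widetilde\psi$. The other terms without a factor of $x$ are
\[
\sum_{n=1}^\ell(-1)^nc_n\Big[\big(n(n+1)-\lambda^2\big)\varphi_n-(n+1)n(n-1)\varphi_{n-1}\Big],
\]
and this sum is zero by \eqref{eq:cn}. What remains is
\[
2D_+\widetilde\psi+(-1)^\ell\big(x^2\varphi_{\ell+2}+2(\ell+1)x\varphi_{\ell+1}\big)=\mathcal O(x^{1-\delta}).
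\]
The first term is $\mathcal O(x^{1-\delta})$ by Lemma \ref{lem:data}. This is where the vanishing of the N--P constant is used. Since $\varphi_{\ell+2}-\partial_x\varphi_{\ell+1}$ is a smooth multiple of $\psi_{\ell+1}$, we arrive at
\[
(x\partial_x+2\ell+2)\,\varphi_{\ell+1}=\mathcal O(x^{-\delta}).
\]
Multiply by $x^{2\ell+1}$ and integrate from $x=0$, where $x^{2\ell+2}\varphi_{\ell+1}$ tends to zero. The same can be done after applying powers of $T$ and $x\partial_x$, which commute with the operator on the left. Hence $\varphi_{\ell+1}=\mathcal O(x^{-\delta})$.
\end{proof}

\subsection{Decay of a fixed mode}\label{sec:mode}

For $i\in\{-1,0,1,2\}$, put
\[
\mm_i=I\,\tau^{-\nu+\delta+i-j}(1+x\tau)^{-\ell_0-1-i},\qquad \mm_2^*=\big(1+(x\tau)^{-\delta}\big)\mm_2 .
\]
Note that $\mm_i\leq2\mm_{i+1}$, because $1+x\tau\leq2\tau$.

\begin{prop}\label{prop:mode}
For all $\tau\geq\tau_0$ and $0<x\leq1$,
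\[
\abs{T^j\psi}_{k-k'}\lesssim\mm_0,\qquad\abs{T^j\partial_x\psi}_{k-k'}\lesssim\mm_1,\qquad\abs{T^j\partial_x^2\psi}_{k-k'}\lesssim\mm_2^* .
\]
\end{prop}

\begin{proof}
Write $\psi=T^\nu\varphi$ as in Proposition \ref{prop:represent}. Since $\nu\geq2$, Lemma \ref{lem:trade} and Proposition \ref{prop:T} give
\begin{equation}\label{eq:rough}
\abs{T^j\partial_x^i\psi}_{k-k'}\lesssim I\tau^{-\nu-j+i}x^{-\delta},\qquad i=0,1,2 .
\end{equation}

Consider first the exterior region $x\leq1/\tau$. There \eqref{eq:rough} with $i=2$ is the third claim. For $i=0,1$, the bound \eqref{eq:rough} is the required one at $x=1/\tau$. Integrating the bound for $i+1$ over $[x,1/\tau]$ adds at most a constant times $I\tau^{-\nu-j+i+\delta}$. This proves the first two claims.

For the interior region $x\geq1/\tau$, we show by induction that for all $j$
\begin{equation}\label{eq:interior}
\norm{T^j\psi}_{k-k',-i}\lesssim I\tau^{-\nu-j-i},\qquad0\leq i\leq\ell_0 .
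\end{equation}
The case $i=0$ is contained in \eqref{eq:rough}. Suppose \eqref{eq:interior} holds for some $i$. Since $QT^j\psi=-BT^{j+1}\psi$, the estimate \eqref{eq:B} gives
\begin{equation}\label{eq:source}
\norm{QT^j\psi}_{k-k',-i-1}\lesssim I\tau^{-\nu-j-i-1}.
\end{equation}
If $i<\ell_0$, Proposition \ref{prop:inverse} with $N=-i-1$ yields \eqref{eq:interior} for $i+1$. Its growth condition holds by \eqref{eq:rough}. This completes the induction.

Finally, \eqref{eq:source} with $i=\ell_0$ and \eqref{eq:interior} with $i=0$ are the hypotheses of Proposition \ref{prop:endpoint}, with $\Lambda\sim I\tau^{-\nu-j-\ell_0-1}$. Therefore
\[
\abs{T^j\psi}_{k-k'}\lesssim I\tau^{-\nu-j+\delta}(x\tau)^{-\ell_0-1}\qquad\text{for }x\geq1/\tau .
\]
This is the first claim. The other two follow because each $\partial_x$ costs a factor $x^{-1}=\tau(x\tau)^{-1}$.
\end{proof}

\subsection{Closing the proof of Theorem \ref{thm:main}}\label{sec:closing}

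The operator $r^2V$ is a combination of $\partial_x$ and $T$ with coefficients smooth on $[0,1]$, and $Y=x^2\partial_x+(\partial_rh)T$. Proposition \ref{prop:mode} therefore gives
\begin{gather*}
\abs{T^jr^2V\psi}_{k-k'}\lesssim\mm_1,\qquad\abs{T^j(r^2V)^2\psi}_{k-k'}\lesssim\mm_2^*,\\
\abs{T^jY\psi}_{k-k'}\lesssim x^2\mm_1+\tau^{-1}\mm_0\lesssim\mm_{-1}.
\end{gather*}
Also $r^2VY\psi=-\lambda^2\psi-Y\psi$ by \eqref{eq:recover}. By \eqref{eq:dictionary}, the $(m,\ell)$ coefficients of the following scalars are thus bounded in $\abs{\,\cdot\,}_{k-k'}$ by a constant times the entry below them:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c}
T^j\Psi_{-1}&T^j\Psi_0&T^j\Psi_{+1}&T^jr^2V\Psi_{-1}&T^j(r^2V)^2\Psi_{-1}&T^jr^2V\Psi_{+1}\\[2pt] \hline
\mm_{-1}&\mm_0&\mm_1&\mm_0&\mm_1&\mm_2^*
\end{array}
\end{equation}

For the pointwise estimates, recall that $\Up_s-\Up_s^{\mathrm{sta}}$ is a constant multiple of the $\ell\geq\ell_0$ part of $x^{2+s}\Psi_s$. We have
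\[
x^{2+s}\mm_s=I\,\tau^{-\nu+s+\delta-j}\,(r+\tau)^{-2-s}\Big(\frac{r}{r+\tau}\Big)^{\ell_0-1}.
\]
Since $r+\tau\sim v$ and $\delta=\veps/2$, summing over the modes by \eqref{eq:sum} proves \eqref{eq:main:pointwise}.

For the energies, recall that $\gamma=2\nu-1-2\delta$. If $0\leq i\leq2$ and $0\leq\beta\leq2$, the substitution $y=x\tau$ gives
\begin{equation}\label{eq:integrals}
\int_0^1x^\beta\big(1+(x\tau)^{-\delta}\big)^2\mm_i^2\,\di x\lesssim I^2\,\tau^{-\gamma-2+2i-\beta-2j}.
\end{equation}
The integral in $y$ converges because $2\delta<1$ and $\beta-2(\ell_0+1+i)\leq-2$. In the variable $x$, the $W_{-2}$ norm of $\Phi$ carries the measure $\di x$, and the $W_{p-2}$ norm of $rV\Phi$ is comparable to the norm of $r^2V\Phi$ with the measure $x^{2-p}\di x$. By \eqref{eq:table}, the contribution of one mode to $\mathbf{BE}_{\tau,+1}$ is bounded by the cases $(i,\beta)=(1,0)$ and $(2,2-p)$ of \eqref{eq:integrals}. Its contribution to $\mathbf{BE}_{\tau,-1}$ is bounded by the cases $(0,0)$ and $(1,2-p)$. Summing over the modes proves \eqref{eq:main:energy}.

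Each step lost a number of derivatives independent of $k$ and $\ell$, and the number of steps depends only on $j$ and $\ell_0$. Hence $k'=k'(j,\ell_0)$, as asserted. \qed

\begin{thebibliography}{99}

\bibitem{ABBM} L. Andersson, T. B\"ackdahl, P. Blue and S. Ma, \emph{Stability for linearized gravity on the Kerr spacetime}, arXiv:1903.03859.

\bibitem{AAG1} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{A vector field approach to almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes}, Ann. PDE \textbf{4} (2018).

\bibitem{AAG2} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes}, Adv. Math. \textbf{323} (2018).

\bibitem{AAG3} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Price's law and precise late-time asymptotics for subextremal Reissner--Nordstr\"om black holes}, arXiv:2102.11888.

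\bibitem{Blue} P. Blue, \emph{Decay of the Maxwell field on the Schwarzschild manifold}, J. Hyperbolic Differ. Equ. \textbf{5} (2008).

\bibitem{BS} P. Blue and A. Soffer, \emph{Semilinear wave equations on the Schwarzschild manifold I: Local decay estimates}, Adv. Differential Equations \textbf{8} (2003).

\bibitem{DRred} M. Dafermos and I. Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. \textbf{62} (2009).

\bibitem{DRrp} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010.

\bibitem{DSS} R. Donninger, W. Schlag and A. Soffer, \emph{On pointwise decay of linear waves on a Schwarzschild black hole background}, Comm. Math. Phys. \textbf{309} (2012).

\bibitem{FI} E. D. Fackerell and J. R. Ipser, \emph{Weak electromagnetic fields around a rotating black hole}, Phys. Rev. D \textbf{5} (1972).

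\bibitem{Gajic} D. Gajic, \emph{Late-time asymptotics for geometric wave equations with inverse-square potentials}, J. Funct. Anal. \textbf{285} (2023); arXiv:2203.15838.

\bibitem{GK} D. Gajic and L. Kehrberger, \emph{Linear and nonlinear late-time tails on dynamical black hole spacetimes via time integrals}, arXiv:2511.23242.

\bibitem{Hintz} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{389} (2022); arXiv:2004.01664.

\bibitem{LO} J. Luk and S.-J. Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.

\bibitem{Ma} S. Ma, \emph{Almost Price's law in Schwarzschild and decay estimates in Kerr for Maxwell field}, arXiv:2005.12492.

\bibitem{MZ} S. Ma and L. Zhang, \emph{Price's law for spin fields on a Schwarzschild background}, Ann. PDE \textbf{8} (2022); arXiv:2104.13809.

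\bibitem{MZKerr} S. Ma and L. Zhang, \emph{Sharp decay for Teukolsky equation in Kerr spacetimes}, Comm. Math. Phys. \textbf{401} (2023).

\bibitem{MTT} J. Metcalfe, D. Tataru and M. Tohaneanu, \emph{Pointwise decay for the Maxwell field on black hole space-times}, Adv. Math. \textbf{316} (2017).

\bibitem{Millet} P. Millet, \emph{Optimal decay for solutions of the Teukolsky equation on the Kerr metric for the full subextremal range $|a|<M$}, preprint, 2023.

\bibitem{Mos} G. Moschidis, \emph{The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications}, Ann. PDE \textbf{2} (2016).

\bibitem{NP} E. T. Newman and R. Penrose, \emph{New conservation laws for zero rest-mass fields in asymptotically flat space-time}, Proc. Roy. Soc. London Ser. A \textbf{305} (1968).

\bibitem{Pas} F. Pasqualotto, \emph{The spin $\pm1$ Teukolsky equations and the Maxwell system on Schwarzschild}, Ann. Henri Poincar\'e \textbf{20} (2019); arXiv:1612.07244.

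\bibitem{Price} R. H. Price, \emph{Nonspherical perturbations of relativistic gravitational collapse. I, II}, Phys. Rev. D \textbf{5} (1972).

\bibitem{Schlue} V. Schlue, \emph{Decay of linear waves on higher-dimensional Schwarzschild black holes}, Anal. PDE \textbf{6} (2013).

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001).

\end{thebibliography}

\end{document}
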